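# GeV dark matter through the lepton portal of the inert Zee model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lepton portal of the inert Zee model has been reported to allow thermal dark matter between 50 and 70 GeV. We show that the same fields also allow a window almost thirty times lighter, $1.76\ \text{GeV}\lesssim m_{H^0}<m_\tau$, with every other new particle at or above 270 GeV and the vector-like leptons at or above 1 TeV. The abundance is set by a chirality-flipping annihilation into $\tau^+\tau^-$ that is kinematically closed today. This requires a flavor structure that the one-loop neutrino mass matrix forbids. We compute a two-loop neutrino mass induced by the portal coupling itself and show that it removes the obstruction. The window needs Yukawa couplings between 2 and 3 and a cancellation of one part in $10^6$. It escapes direct searches and dwarf-galaxy limits, and predicts a gamma-ray line at 1.77 GeV close to the present sensitivity.

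## I. INTRODUCTION

Cosmological data fix the dark matter (DM) density to $\Omega h^2=0.120\pm0.001$ [1], and thermal freeze-out of a weakly interacting particle is an economical explanation of this value. In the inert doublet model (IDM) [2], that particle is the lightest component of a second scalar doublet, odd under a $Z_2$ symmetry. Direct detection (DD) and invisible Higgs decays exclude it below about 55 GeV.

Neutrino masses also call for new fields. The inert Zee model (IZM) [3] generates them radiatively by adding to the IDM a charged scalar and two vector-like leptons. Gaviria, Longas and Rivera [4] observed that these leptons open a new annihilation channel. They found a viable region $50\lesssim m_{H^0}/\text{GeV}\lesssim70$ for a portal coupling $1\lesssim|\rho_3|\lesssim3$, with Fermi-LAT setting the lower edge. To our knowledge, no lighter thermal relic has been found in the IZM since. The region is now under pressure, because a recent dwarf-galaxy analysis excludes $\langle\sigma v\rangle_{\tau\tau}=3\times10^{-26}\,\text{cm}^3/\text{s}$ up to about 70 GeV [5].

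Lighter relics are known in other models. Higuchi et al. [6] obtained sub-GeV inert doublet DM by adding a comparably light neutral singlet fermion, which the IZM does not contain. D'Agnolo et al. [7] applied forbidden annihilation [8] to lepton final states. Herms et al. [9] realized it with a light scalar mediator, including an embedding in the ordinary Zee model. It is also known that singlet–doublet mixing of vector-like leptons gives scalar DM an unsuppressed $s$-wave [10]. We use these last two ideas. They cannot simply be imported, since in the IZM the coupling responsible for the $s$-wave has its flavor direction fixed by neutrino oscillations.

In this work we show that this restriction is lifted at two loops. The coupling $\rho_3$, so far treated as unrelated to neutrino physics [4, 11], contributes to the neutrino mass matrix. With this contribution the portal can be aligned with the $\tau$ flavor while oscillation data are reproduced. A window then opens just below the $\tau$ mass. The region of Ref. [4] is also obtained with TeV leptons and without requiring $|\rho_3|>1$. The treatment is analytic, and no scan or simulation is used.

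Section II describes the model and derives the two-loop neutrino masses. Section III treats annihilation and freeze-out. Section IV gives an explicit spectrum and compares it with data, and Section V concludes.

## II. THE INERT ZEE MODEL

The $Z_2$-odd fields are the vector-like leptons $\Psi=(N,E)^T$ and $\epsilon$, the scalar doublet $H_2=(H^+,(H^0+iA^0)/\sqrt2)^T$, and the charged singlet $S^-$. The relevant interactions are

$$
\begin{aligned}
-\mathcal L\supset{}& y_{\ell_i}\bar L_iH_1e_{Ri}+\eta_i\bar L_iH_2\epsilon_R+\rho_i\bar\Psi_LH_2e_{Ri}+y_R\bar\Psi_LH_1\epsilon_R+y_L\bar\Psi_RH_1\epsilon_L\\
&+f_i^*\overline{L^c_i}\Psi_LS^++\mu\,\epsilon_{ab}H_1^aH_2^bS^-+\text{h.c.}
\end{aligned}\tag{1}
$$

Earlier studies set $y_L=y_R$. No symmetry of the full model enforces this, so we keep both and choose $y_L$ real. The quartic couplings are those of Ref. [4], with $\lambda_L=(\lambda_3+\lambda_4+\lambda_5)/2$ and $v=246$ GeV. The $\mu$ term mixes $H^\pm$ and $S^\pm$ into states $\kappa_{1,2}$.

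The charged fermions $\chi_{1,2}$ follow from the mass matrix

$$
(\bar E_L,\bar\epsilon_L)\,\mathcal M\begin{pmatrix}E_R\\ \epsilon_R\end{pmatrix},\qquad
\mathcal M=\begin{pmatrix}m_\Psi&m_R\\ m_L&m_\epsilon\end{pmatrix},\qquad m_{L,R}=\frac{y_{L,R}\,v}{\sqrt2}.\tag{2}
$$

Both the neutrino masses and the portal involve the propagator that connects $\epsilon_R$ with $E_L$,

$$
P(p^2)=\big[\mathcal M^\dagger(\mathcal M\mathcal M^\dagger-p^2)^{-1}\big]_{\epsilon E}
=-\frac{m_L\det\mathcal M^*+p^2m_R^*}{(m_{\chi_1}^2-p^2)(m_{\chi_2}^2-p^2)}.\tag{3}
$$

We take $\rho_1=\rho_2=0$ and write $\hat\tau=(0,0,1)^T$. A subscript $\perp$ denotes the $(e,\mu)$ components. The flavor violation of the portal is measured by $r=|\eta_\perp|/|\eta_3|$.

### A. Neutrino masses

**One loop.** Up to an overall sign, the mass matrix is

$$
M_\nu=\zeta\,(\eta f^T+f\eta^T),\qquad
\zeta=\frac{\mu v}{16\sqrt2\,\pi^2}\int_0^\infty\frac{t\,P(-t)\,dt}{(t+m_{\kappa_1}^2)(t+m_{\kappa_2}^2)}.\tag{4}
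$$

For $y_L=y_R$ this reduces to the result of Ref. [3]. It implies $\eta\propto\sqrt{m_a}\,U_a^*\pm i\sqrt{m_b}\,U_b^*$, where $U_{a,b}$ are the columns of the mixing matrix for the two massive neutrinos. The triangle inequality and the $3\sigma$ ranges of Ref. [12] give $|\eta_2|/|\eta|\gtrsim0.3$ for normal hierarchy and $|\eta_1|/|\eta|\gtrsim0.15$ for inverted hierarchy. Hence $r\gtrsim0.15$, whereas Section IV will need $r$ below one percent.

The numerator of $P(-t)$, however, changes sign along the integration range when $m_R/m_L>0$. Thus $\zeta$ has a simple zero as a function of the complex parameter $m_R$, and it takes every sufficiently small complex value nearby. In that neighborhood two-loop terms matter.

**Two loops.** Consider the fermion line $\nu_\tau\to\tau_R\to E_L\to\nu_j^c$, with vertices $y_\tau$, $\rho_3$ and $f_j^*$. These emit a Goldstone boson $G^\pm$, a neutral inert scalar and $S^\pm$, respectively. We work in Landau gauge at first order in $\mu$ and $y_\tau$, and neglect gauge couplings and fermion mixing. The three scalars are joined by

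$$
V\supset\frac{\mu}{\sqrt2}\big[G^+(H^0+iA^0)-vH^+\big]S^-
+\frac{G^+H^-}{v}\big[(m_{H^0}^2-m_{H^\pm}^2)H^0+i(m_{A^0}^2-m_{H^\pm}^2)A^0\big].\tag{5}
$$

There are two diagrams, one with the direct vertex and one with $H^\pm$ exchange. Let $q$ be the Euclidean momentum of $E$ and $S$, and $k$ that of $\tau_R$ and $G$. Put $t=q^2$ and $s=(q-k)^2$. The two diagrams add up to the effective vertex

$$
\frac{\mu}{\sqrt2}\,G^+S^-\,\frac{(t+m_{H^0}^2)H^0+i(t+m_{A^0}^2)A^0}{t+m_{H^\pm}^2}.
$$

Contracting it with the field $(H^0+iA^0)/\sqrt2$ of the $\rho_3$ vertex gives

$$
\mathcal F=\frac{\mu}{2(t+m_{H^\pm}^2)}\left[\frac{t+m_{H^0}^2}{s+m_{H^0}^2}-\frac{t+m_{A^0}^2}{s+m_{A^0}^2}\right]
=\frac{\mu\,(m_{A^0}^2-m_{H^0}^2)(t-s)}{2(t+m_{H^\pm}^2)(s+m_{H^0}^2)(s+m_{A^0}^2)}.\tag{6}
$$

This vanishes at $k=0$, as a soft Goldstone amplitude should. The contribution to $M_\nu$ is $\xi y_\tau\rho_3^*(\hat\tau f^T+f\hat\tau^T)$, where, up to a sign,

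$$
\xi=\int\!\frac{d^4q}{(2\pi)^4}\frac{d^4k}{(2\pi)^4}\,\frac{q\cdot k}{k^4}\,\frac{\mathcal F}{(t+m_\Psi^2)(t+m_{S}^2)}.
$$

At fixed $p=q-k$ we have $q\cdot k/k^4=-\tfrac12\,q\cdot\partial_q(q-p)^{-2}$. The average of $(q-p)^{-2}$ over the direction of $p$ is $1/\max(t,s)$. The average of $q\cdot k/k^4$ is therefore $1/t$ for $s<t$ and zero otherwise, and

$$
\xi=\frac{\mu\,(m_{A^0}^2-m_{H^0}^2)}{2(16\pi^2)^2}\int_0^\infty\!\frac{dt}{(t+m_\Psi^2)(t+m_S^2)(t+m_{H^\pm}^2)}\int_0^t\!\frac{s\,(t-s)\,ds}{(s+m_{H^0}^2)(s+m_{A^0}^2)}.\tag{7}
$$

The integral converges and its integrand is positive, so **$\xi$ does not vanish where $\zeta$ does**. The neglected terms are of relative order $m_W^2/m_{A^0}^2$ and $m_{L,R}^2/m_\Psi^2$. For $m_{H^0}\to0$ and $m_S=m_{H^\pm}=m_{A^0}$,

$$
\xi=\frac{\mu}{2(16\pi^2)^2\,c}\left[1-\mathrm{Li}_2(-c)-\Big(1+\frac1c\Big)\ln(1+c)\right],\qquad c=\frac{m_\Psi^2}{m_{A^0}^2}-1.\tag{8}
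$$

The remaining two-loop diagrams must also be kept. At first order in $f$, they can be classified by what happens to the lepton leg of the $f$ vertex.

1. It reaches an external neutrino through flavor-blind interactions only. Such diagrams have the form $f\otimes\eta$ or $f\otimes\hat\tau$. They displace the zero of $\zeta$ and give small corrections to the term in Eq. (7).
2. It ends on an $\eta$ vertex. This gives $(\eta^\dagger f)\,\eta\eta^T$.
3. It is projected on the $\tau$ flavor. This gives $y_\tau^2f_3(\hat\tau\eta^T+\eta\hat\tau^T)$. A single power of $y_\tau$ would need five vertices on the fermion line, and hence three loops.

For $r\ll1$ the last two structures are both proportional to $f_3\hat\tau\hat\tau^T$, once $f_3$ is identified with $\eta^\dagger f/\eta_3^*$. Up to relative corrections of order $r$, we obtain

$$
M_\nu=fw^T+wf^T+\gamma f_3\,\hat\tau\hat\tau^T,\qquad w=\zeta\eta+B\hat\tau,\qquad B=\xi y_\tau\rho_3^*.\tag{9}
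$$

We have not computed the constant $\gamma$. The fit below works for any value of it.

**Fit to oscillation data.** Fix $\eta_3$ and $\rho_3$ at the values DM requires. Any vector $w$ with $|w|\ll|B|$ is obtained by choosing

$$
\zeta=\frac{w_3-B}{\eta_3},\qquad \eta_\perp=\frac{\eta_3\,w_\perp}{w_3-B},\qquad\text{so that}\quad r\simeq\frac{|w_\perp|}{|B|}.\tag{10}
$$

It remains to show that Eq. (9) reproduces the data for any prescribed $|w_\perp|>0$.

Let $M$ be a target mass matrix whose $(e,\mu)$ block $M_\perp$ is invertible. Factorizing the corresponding binary quadratic form gives $M_\perp=f_\perp w_\perp^T+w_\perp f_\perp^T$, with $f_\perp$ and $w_\perp$ linearly independent. The equation $(M_{13},M_{23})^T=w_3f_\perp+f_3w_\perp$ then determines $f_3$ and $w_3$. Therefore

$$
M=fw^T+wf^T+d\,\hat\tau\hat\tau^T,\qquad d=M_{33}-2f_3w_3=\frac{\det M}{\det M_\perp}.\tag{11}
$$

The last equality holds because $M-d\,\hat\tau\hat\tau^T$ has rank two. The rescaling $(f,w)\to(\lambda f,w/\lambda)$ sets $|w_\perp|$ to the prescribed value and leaves the phase of $f_3$ free. The only condition left is $|\gamma f_3|=|d|$.

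Take normal hierarchy with the measured angles, Dirac phase and mass splittings. Choose the Majorana phases so that $U_{\tau i}^2=(p_1,-p_2,p_3)$, where $p_i=|U_{\tau i}|^2$. As a function of the lightest mass,

$$
g(m_1)\equiv M_{33}(M^{-1})_{33}=(p_1m_1-p_2m_2+p_3m_3)\left(\frac{p_1}{m_1}-\frac{p_2}{m_2}+\frac{p_3}{m_3}\right)\tag{12}
$$

tends to $+\infty$ as $m_1\to0$ and to $(1-2p_2)^2<1$ at large $m_1$. Let $m_*$ be the first point at which $g=1$. On $[0,m_*]$ we have $\det M_\perp\ne0$, so the factorization can be followed continuously.

At $m_1=m_*$ we have $d=M_{33}\neq0$ and hence $f_3w_3=0$. We label the two factors so that $f_3=0$ there, which makes $|\gamma f_3|-|d|$ negative. At $m_1=0$ we have $d=0$, so the same quantity is non-negative. It therefore vanishes somewhere in the interval, which completes the fit.

The best fit of Ref. [12] has $p_i\simeq(0.25,0.32,0.43)$, giving $m_*\simeq3.2$ meV and $\sum m_i\le0.063$ eV. Along the interval, $|\det M_\perp|^{1/2}>8$ meV and the Frobenius norm of $M$ is below 52 meV. It follows that

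$$
|f_\perp||w_\perp|<0.04\ \text{eV},\qquad |f_3|<5|f_\perp|,\qquad |w_3|<5|w_\perp|.\tag{13}
$$

In particular, $|w|\ll|B|$ holds whenever $r\ll1$.

### B. Dark matter

The DM candidate is $H^0$. It is light when $\mu_2^2+\lambda_Lv^2$ is small, while $\lambda_3$ and $\lambda_5$ keep $H^\pm$ and $A^0$ heavy and close the decays of $W$ and $Z$ into inert scalars [6]. We take $|\lambda_L|\lesssim10^{-3}$, defined on the Higgs mass shell. At GeV masses, annihilation through Higgs and gauge bosons is then negligible [6], and the abundance depends on the lepton portal alone.

## III. LEPTON PORTAL

Exchange of $\chi_{1,2}$ in the $t$ and $u$ channels, with one $\eta_3$ vertex and one $\rho_3$ vertex, gives the amplitude

$$
\mathcal A=\bar u\,(CP_R+C^*P_L)\,v,\qquad C=\tfrac12\eta_3\rho_3[P(t)+P(u)]\simeq-\frac{\eta_3\rho_3\,m_L}{\det\mathcal M}.\tag{14}
$$

Here $s,t,u$ are the Mandelstam variables and $P_{L,R}$ the chiral projectors. With $\beta=(1-4m_\tau^2/s)^{1/2}$, the spin sum is $2s[(\mathrm{Im}\,C)^2+\beta^2(\mathrm{Re}\,C)^2]$, so

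$$
\sigma v=\frac{\beta}{4\pi}\big[(\mathrm{Im}\,C)^2+\beta^2(\mathrm{Re}\,C)^2\big].\tag{15}
$$

The analytic cross section of Ref. [4] keeps only the diagrams with two $\rho$ vertices. Their $s$-wave [13] corresponds to the real coefficient $C=|\rho_3|^2m_\tau/[2(m_\chi^2+m_{H^0}^2)]$. Far above threshold, the thermal value $2.2\times10^{-26}\,\text{cm}^3/\text{s}$ [14] requires $|C|=1.5\times10^{-4}\,\text{GeV}^{-1}$. With $|\rho_3|\le3$, that mechanism therefore needs $m_\chi\lesssim230$ GeV.

Near threshold it is also suppressed by $\beta^3$. Even $m_\chi=100$ GeV gives only $\langle\sigma v\rangle\simeq1.3\times10^{-9}\,\text{GeV}^{-2}$ at freeze-out, at least five times too little. Equation (14) has no factor of $m_\tau$, and its phase is free. We take $C$ imaginary and define

$$
\sigma_0=\frac{|C|^2}{4\pi},\qquad \Delta=\frac{m_\tau-m_{H^0}}{m_{H^0}}>0.
$$

**Thermal average.** A pair with center-of-mass kinetic energy $E_k$ has $\beta^2\simeq E_k/m_{H^0}-2\Delta$. Averaging over a Maxwell distribution of temperature $T_D$ gives

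$$
\langle\sigma v\rangle=2\sigma_0\sqrt{\frac{T_D}{\pi m_{H^0}}}\;\varphi(u),\qquad \varphi(u)=u\,e^{-u}K_1(u),\qquad u=\frac{\Delta\,m_{H^0}}{T_D}.\tag{16}
$$

Differentiating with respect to $T_D$ shows that annihilating pairs have mean energy $\bar E_k=T_D[2+u(1+K_0/K_1)]$.

**Freeze-out.** Forbidden DM loses kinetic equilibrium near freeze-out, which raises its abundance [15]. We make the unfavorable assumption that all heat exchange with the plasma stops at that moment. Self-scattering through $\lambda_2$ keeps the distribution Maxwellian.

We use the sudden freeze-out approximation. With $x=m_{H^0}/T$ and Hubble rate $\mathcal H$, equilibrium holds until $n_{\rm eq}\langle\sigma v\rangle=x_f\mathcal H$, and inverse reactions are dropped afterwards. For $g_*=17$ and $m_{H^0}=1.77$ GeV, this condition and the yield at freeze-out are

$$
\sigma_0=4.4\times10^{-18}\,\text{GeV}^{-2}\;\frac{x_fe^{x_f}}{\varphi(u_f)},\qquad Y_f=8.5\times10^{-3}\,x_f^{3/2}e^{-x_f},\qquad u_f=\Delta x_f.\tag{17}
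$$

The observed density requires a further depletion by the factor $R_0=Y_f/(2.46\times10^{-10})$.

Define $R=Y_f/Y$, $z=(x_f/x)^2$ and $T_D=T_f\,z\,\theta$. The factor $z$ describes adiabatic cooling, and $\theta$ describes the loss of fast particles. Each annihilation removes two particles and a kinetic energy $\frac32T_D+\bar E_k$. The number and energy equations become

$$
\frac{dR}{dz}=-\frac{x_f}{2}\sqrt\theta\,\frac{\varphi(u)}{\varphi(u_f)},\qquad
\frac{d\ln\theta}{d\ln R}=-\frac16-\frac u3\Big(1+\frac{K_0(u)}{K_1(u)}\Big),\qquad u=\frac{u_f}{z\theta},\tag{18}
$$

with $R=\theta=1$ at $z=1$. For $\Delta\to0$ the solution is $\theta=R^{-1/6}$, and

$$
R(z=0)=\Big(1+\frac{13}{24}x_f\Big)^{12/13}.\tag{19}
$$

For $\Delta>0$ a lower bound on $R$ is enough. Since $K_0<K_1$, the second equation gives

$$
\theta\ge R^{-1/6}-\frac23u_f\int \frac{d\ln R}{z}.
$$

The rate $|dR/dz|$ decreases with time, so the curve $z(R)$ lies above its chord. Integrating along the chord bounds the last integral by $\ln(R/z)$.

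Now choose any $z_0\in(0,1)$ and suppose that $R(z_0)\le R_0$. Then on $[z_0,1]$

$$
\theta\ge\theta_0\equiv R_0^{-1/6}-\frac23u_f\ln\frac{R_0}{z_0},\qquad
R(z_0)\ge R_1\equiv1+\frac{x_f\sqrt{\theta_0}}{2\varphi(u_f)}\int_{z_0}^1\varphi\Big(\frac{u_f}{z\theta_0}\Big)dz.\tag{20}
$$

If $R_1>R_0$ this is a contradiction, so the DM is underabundant. By continuity, a smaller $|C|$ then gives the observed density.

**Annihilation today.** For $\Delta\gtrsim10^{-4}$ the $\tau^+\tau^-$ channel needs a relative velocity above $0.028$, so it is closed in halos and at recombination. Two small rates remain:

$$
(\sigma v)_{\tau e}+(\sigma v)_{\tau\mu}\simeq\frac9{16}r^2\sigma_0,\qquad
(\sigma v)_{\gamma\gamma}=\sigma_0\,\frac{\alpha^2}{2\pi^2}\,\frac{m_\tau^2}{m_{H^0}^2}\arcsin^4\frac{m_{H^0}}{m_\tau}.\tag{21}
$$

The factor $9/16$ is $(1-m_\tau^2/s)^2$. The second expression follows from the two-photon width of a pseudoscalar of mass $2m_{H^0}$ coupled to the $\tau$ [16].

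## IV. NUMERICAL RESULTS

We evaluate these expressions for the spectrum

$$
\begin{gathered}
m_\Psi=m_\epsilon=1.3\ \text{TeV},\qquad m_L=220\ \text{GeV},\qquad \mu=10\ \text{GeV},\qquad r=0.005,\\
m_{A^0}=300\ \text{GeV},\qquad m_{\kappa_1}=270\ \text{GeV},\qquad m_{\kappa_2}=333\ \text{GeV},
\end{gathered}\tag{22}
$$

where $\kappa_1$ is mostly doublet and $\lambda_6=0$. The zero of Eq. (4) lies at $m_R\simeq380$ GeV. This gives $y_L=1.3$, $y_R=2.2$, $m_{\chi_{1,2}}=1.0$ and $1.6$ TeV, and

$$
|C|=1.37\times10^{-4}\,|\eta_3\rho_3|\ \text{GeV}^{-1}.\tag{23}
$$

Equation (8) yields $\xi\simeq4.1\times10^{-6}\mu$, so $|B|\simeq0.4\,|\rho_3|$ keV. By Eq. (13), the neutrino masses are reproduced with $|f_\perp|\lesssim0.02/|\rho_3|$.

**Relic density.** The first row below solves Eqs. (17) and (19). The other rows satisfy $R_1>R_0$ and so give upper bounds on the required couplings. We set $|\eta_3|=|\rho_3|$.

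| $\Delta$ | $m_{H^0}$ [GeV] | $x_f$ | $R_0$ | $z_0$ | $\theta_0$ | $R_1$ | $\lvert C\rvert$ [TeV$^{-1}$] | $\lvert\rho_3\rvert$ | $(\sigma v)_{\gamma\gamma}$ [cm$^3$/s] |
|---|---|---|---|---|---|---|---|---|---|
| $\to0$ | 1.777 | 19.56 | 9.6 | – | – | – | 0.58 | 2.1 | $5\times10^{-30}$ |
| 0.005 | 1.768 | 20.3 | 4.84 | 0.20 | 0.55 | 5.3 | $\le0.91$ | $\le2.6$ | $\le1.0\times10^{-29}$ |
| 0.010 | 1.759 | 20.7 | 3.34 | 0.35 | 0.51 | 3.5 | $\le1.2$ | $\le3.0$ | $\le1.6\times10^{-29}$ |

We expect the sudden and non-relativistic approximations to affect $\sigma_0$ by a few tens of percent. The couplings scale only as $\sigma_0^{1/4}$. Keeping them at or below 3, as in Ref. [4], the observed abundance is obtained throughout

$$
\boxed{\,1.76\ \text{GeV}\lesssim m_{H^0}<m_\tau\,}\qquad(10^{-4}\lesssim\Delta\lesssim10^{-2}).\tag{24}
$$

For $m_{H^0}$ between 50 and 70 GeV, the same spectrum gives the thermal cross section with $|\eta_3\rho_3|\simeq1.1$, for example $|\rho_3|=0.9$ and $|\eta_3|=1.25$. The final state is that of Ref. [4], so this region remains subject to the same dwarf-galaxy limits.

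**Flavor violation.** The operator $c_\ell\,\bar\ell\sigma^{\mu\nu}P_R\tau F_{\mu\nu}$ receives contributions of opposite sign from $H^0$ and $A^0$. Their loop function [17] is $\int_0^1x^2dx/[x+(1-x)a]=\frac12-\frac a2+\dots$, where $a$ is the squared ratio of scalar to fermion mass. The constant term cancels, leaving

$$
|c_\ell|\simeq\frac{e\,|\eta_\ell\rho_3|\,m_{A^0}^2\,|P'(0)|}{128\pi^2},\qquad \Gamma(\tau\to\ell\gamma)=\frac{m_\tau^3|c_\ell|^2}{4\pi}.
$$

With $P'(0)/P(0)=2.5\ \text{TeV}^{-2}$,

$$
\sum_{\ell=e,\mu}\mathcal B(\tau\to\ell\gamma)\simeq1.4\times10^{-8}\Big(\frac{r}{0.005}\Big)^2\Big(\frac{|C|}{\text{TeV}^{-1}}\Big)^2.\tag{25}
$$

This is below the limits $3.3\times10^{-8}$ for $e$ and $4.2\times10^{-8}$ for $\mu$ [18]. The one-loop value $r\gtrsim0.15$ would violate them by about two orders of magnitude. Amplitudes for $\mu$–$e$ transitions are quadratic in $r$ or $f$. The formulas of Ref. [11] give $\mathcal B(\mu\to e\gamma)$ of order $10^{-15}$ or less, against the bound $1.5\times10^{-13}$ [18].

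**Electron dipole moment.** An imaginary $C$ can induce a CP-odd $h\tau\tau$ coupling $\tilde\kappa_\tau m_\tau/v$. This gives $|d_e|\simeq3.7\times10^{-29}|\tilde\kappa_\tau|\,e\,$cm [19], so the measured bound [20] requires $|\tilde\kappa_\tau|<0.11$. Closing the neutral scalar lines of the portal shifts the $\tau$ mass by

$$
\delta m_\tau=-\frac{\eta_3\rho_3}{32\pi^2}\int_0^\infty dt\;tP(-t)\left[\frac1{t+m_{H^0}^2}-\frac1{t+m_{A^0}^2}\right].
$$

The anomalous Higgs coupling is $(v\partial_v-1)\delta m_\tau/v$. At leading order $P\propto v$ and $m_{A^0}^2\propto v^2$, so

$$
|\tilde\kappa_\tau|=\frac{|\eta_3\rho_3|\,m_{A^0}^2}{16\pi^2m_\tau}\left|\int_0^\infty\frac{tP(-t)\,dt}{(t+m_{A^0}^2)^2}\right|.\tag{26}
$$

For the spectrum (22), the weight in this integral equals that in Eq. (4) to about 1%. The condition $\zeta\simeq0$ therefore suppresses $\tilde\kappa_\tau$ as well. Each of the two cancelling terms is at most about 0.5, so a 20% mismatch from higher orders is tolerable. A larger one can be removed by shifting $m_{\kappa_2}$, which enters Eq. (4) but not Eq. (26).

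**Electroweak and Higgs data.** For $m_\Psi=m_\epsilon$, the $Z\tau\tau$ vertex at zero momentum is shifted at leading order by

$$
\delta g_A^\tau=\frac{|\eta_3|^2+|\rho_3|^2}{32\pi^2m_\Psi^2}\left[\frac{m_{A^0}^2}{4}-\int_0^\infty dx\,\frac{(m_L-xm_R)^2+\frac x2(m_L+m_R)^2}{(1+x)^4}\right].\tag{27}
$$

The first term comes from the $H^0$–$A^0$ splitting and the second from fermion mixing. Across the window, $\delta g_A^\tau$ lies between $-7\times10^{-4}$ and $-15\times10^{-4}$. The measured departure from the Standard Model is $(-8\pm6)\times10^{-4}$ [21].

The vector-like leptons contribute $\alpha T\approx\bar m^4/(10\pi^2v^2m_\Psi^2)\approx8\times10^{-4}$, estimated by replacing $m_{L,R}$ with their mean $\bar m$. The scalars contribute approximately $(m_{\kappa_1}^2-m_{A^0}^2)/(32\pi^2v^2)\approx-9\times10^{-4}$. We chose $m_{\kappa_1}$ so that the two cancel.

The invisible Higgs branching ratio is about 0.5% or less. The diphoton amplitude, $-6.5$ in the Standard Model, receives $+0.34$ from $\kappa_1$ and $-\frac83m_Lm_R/\det\mathcal M=-0.14$ from the fermions. The signal strength is 0.94, which is $1.1\sigma$ below the ATLAS value and $2\sigma$ below the CMS value [22].

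**Collider searches.** The mono-$Z$ recast of Ref. [6] excludes heavy inert scalars up to 250 GeV. The ATLAS search for $\tau$ pairs with missing energy reaches 500 GeV for staus and 970 GeV for chargino pairs [23]. Our inert scalars lie above the mono-$Z$ limit and our leptons above the ATLAS limits. We have not performed a dedicated recast.

**Direct and indirect detection.** The effective Higgs coupling for nuclear scattering, including loops, is of order a few times $10^{-3}$ [6]. Even a value of 0.01 gives only $\sigma_{\rm SI}\simeq1.2\times10^{-43}\,\text{cm}^2$. The DarkSide-50 limit is $6\times10^{-43}\,\text{cm}^2$ at 3 GeV and weakens at lower masses [24].

The rates in Eq. (21) add up to less than $4\times10^{-29}\,\text{cm}^3/\text{s}$. This is about a thousandth of the thermal value, and more than ten times below the Planck bound $f_{\rm eff}\,\sigma v<5.7\times10^{-28}\,\text{cm}^3/\text{s}$ at this mass [1].

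The sharpest test is the Galactic line at $E_\gamma=m_{H^0}$. We use the Fermi-LAT limits [25] only at the order-of-magnitude level. Near this energy they are of order $10^{-29}\,\text{cm}^3/\text{s}$ for an NFW halo, and a few times weaker for a cored one. The window is thus open for a cored halo and near the limit for NFW. It would be excluded if the halo were established to be substantially steeper.

## V. CONCLUSIONS

We have shown that the portal coupling of the IZM generates a two-loop neutrino mass, Eq. (7), which survives where the one-loop mass vanishes. Near that point oscillation data no longer fix the flavor direction of $\eta$, and the chirality-flipping portal can be aligned with the $\tau$. This lowers the lightest thermal DM mass found in the model from 50 GeV to about 1.76 GeV, with no additional field and no light mediator. It also allows the portal to work with TeV leptons, where the helicity-suppressed mechanism needs masses below about 230 GeV.

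The new window is narrow and tuned. The two terms of $\zeta$ must be adjusted to one part in $10^6$, and $m_{H^0}$ must lie within one percent of $m_\tau$. We have no symmetry explanation for either. The Yukawa couplings are large, and although we have not computed their running, we expect the model to need a completion at or below about 10 TeV. We do not claim the masses between $m_\tau$ and 50 GeV, where the annihilation remains open today.

The window predicts a gamma-ray line at 1.76–1.78 GeV with $(\sigma v)_{\gamma\gamma}\approx(0.5\text{–}1.6)\times10^{-29}\,\text{cm}^3/\text{s}$. A gain of about an order of magnitude in line sensitivity would test all of it.

## References

[1] Planck Collaboration, arXiv:1807.06209.

[2] N. G. Deshpande and E. Ma, Phys. Rev. D 18, 2574 (1978); R. Barbieri, L. J. Hall and V. S. Rychkov, hep-ph/0603188.

[3] R. Longas, D. Portillo, D. Restrepo and O. Zapata, arXiv:1511.01873.

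[4] A. Gaviria, R. Longas and A. Rivera, arXiv:2005.13687.

[5] S. H. Kim, H. B. Kang and S. Shin, arXiv:2610.26648.

[6] R. Higuchi, S. Iguro, S. Okawa and Y. Omura, arXiv:2310.13685.

[7] R. T. D'Agnolo, D. Liu, J. T. Ruderman and P.-J. Wang, arXiv:2012.11766.

[8] K. Griest and D. Seckel, Phys. Rev. D 43, 3191 (1991).

[9] J. Herms, S. Jana, Vishnu P. K. and S. Saad, arXiv:2203.05579.

[10] K. Kowalska and E. M. Sessolo, arXiv:1707.00753; J. Kawamura, S. Okawa and Y. Omura, arXiv:2002.12534. On the flavor problem of this portal, see J. Kawamura, arXiv:2608.29051.

[11] A. Gaviria, R. Longas and Ó. Zapata, arXiv:1809.00655.

[12] I. Esteban et al., arXiv:2410.05380.

[13] T. Toma, arXiv:1307.6181; F. Giacchino, L. Lopez-Honorez and M. H. G. Tytgat, arXiv:1307.6480. Their Yukawa coupling corresponds to $\rho_3/\sqrt2$.

[14] G. Steigman, B. Dasgupta and J. F. Beacom, arXiv:1204.3622.

[15] Y. Liu, X. Liu and B. Zhu, arXiv:2301.12199; A. Aboubrahim, M. Klasen and L. P. Wiggering, arXiv:2306.07753.

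[16] A. Djouadi, hep-ph/0503173.

[17] J. P. Leveille, Nucl. Phys. B 137, 63 (1978).

[18] BaBar Collaboration, arXiv:0908.2381; Belle Collaboration, arXiv:2103.12994; MEG II Collaboration, arXiv:2504.15711.

[19] J. Brod, U. Haisch and J. Zupan, arXiv:1310.1385.

[20] T. S. Roussy et al., arXiv:2212.11841.

[21] ALEPH, DELPHI, L3, OPAL and SLD Collaborations, hep-ex/0509008.

[22] ATLAS Collaboration, arXiv:2207.00348; CMS Collaboration, arXiv:2103.06956.

[23] ATLAS Collaboration, arXiv:2402.00603.

[24] DarkSide-50 Collaboration, arXiv:2207.11966.

[25] A. Albert et al., arXiv:1406.3430; Fermi-LAT Collaboration, arXiv:1506.00013.
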